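\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\makeatletter
\def\subsection{\@startsection{subsection}{2}{\z@}{.8ex plus 1ex}{1ex}{\sc}}
\makeatother
\newenvironment{proof}{\vspace*{1ex}\noindent{\em Proof:} }{\hfill$\Box$\par\vspace{1ex}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\newcommand{\Ricci}{\mathrm{Ricci}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Pfaff}{\operatorname{Pfaff}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pt}{\mathfrak{P}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rn}[1]{\left\langle #1\right\rangle_r}

\begin{document}

\title{A Short Proof that the $N=1$ Supersymmetric Path Integral Converges to the Heat Kernel}
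\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fine and Sawin defined the imaginary-time path integral for $N=1$
supersymmetric quantum mechanics on a compact Riemannian manifold as a limit
of time-sliced products. They showed that this limit is the heat kernel on
forms, with an error estimate fine enough to yield the Gauss-Bonnet-Chern
theorem. A short, self-contained proof of their theorem is given. It rests on
one bound for convolutions of Gaussians, derived from the triangle inequality,
which is applied first to a Volterra series and then to a binomial expansion.
The resulting estimate holds for every partition of any bounded time interval,
and implies the original one.
\end{abstract}

\section*{Introduction}

\subsection*{Motivation}

The path integral argument for the Gauss-Bonnet-Chern (GBC) theorem
\cite{Alvarez83} identifies a supersymmetric path integral with the heat kernel
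on forms, and then evaluates it for small time by steepest descent. Fine and
Sawin \cite{FS12} justified both steps. They wrote down an explicit short-time
kernel $K(t)$ and proved that the products
$K^{*P}=K(t_1)*\cdots*K(t_N)$ converge to the heat kernel as the mesh $|P|$ of
the partition $P=(t_1,\dots,t_N)$ of $t$ tends to zero.

The strength of their theorem lies in its error estimate. On the diagonal the
heat kernel has size $t^{-n/2}$, while its supertrace stays bounded. An
estimate can control the supertrace only if it gives extra powers of $t$ to the
components of high degree in the fermionic variables. Theirs does so, uniformly
in the partition. The purpose of this paper is to obtain that estimate by a
much shorter route.

\subsection*{Related results}

The proof in \cite{FS12}, which builds on \cite{FS08}, shows that $K$ is nearly
a contraction and nearly a semigroup in a specially designed norm. Inductions
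on the partition then give a Cauchy property, and a separate argument
identifies the limit. The later paper \cite{FS17}, surveyed in \cite{FS18},
streamlines this scheme and extends it to generalized Laplacians. Its norm does
not distinguish degrees, and the index theorem is reached there by a further
rescaling argument.

Andersson and Driver \cite{AD99} and B\"ar and Pf\"affle \cite{BP08} approximate
heat semigroups by integrals over geodesic polygons. The work closest in method
to the present paper is that of B\"ar \cite{Baer12} and Ludewig
\cite{Ludewig16,Ludewig18}. They compare a single time slice with the true heat
kernel and then compare the products, and that order of argument is borrowed
here. Both measure errors against the scalar heat kernel. B\"ar relies on the
Hess-Schrader-Uhlenbrock inequality and a Gaussian lower bound, and Ludewig on
strong heat kernel asymptotics obtained from the wave equation. Their estimates
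do not distinguish degrees, so they do not give the theorem of \cite{FS12}.

Several other ideas used below are classical. The Volterra series is Levi's
parametrix method, in which it is usual to give up a little of the exponent of
a Gaussian \cite{Friedman64,BGV04}. Weighting degrees by powers of the time
goes back to Patodi \cite{Patodi71} and Getzler \cite{Getzler86}, and underlies
the norm of \cite{FS12}. The contribution here is to combine these in one
convolution inequality which respects the weights. No small-time estimate on a
heat kernel, and no lemma from the papers above, is assumed.

\subsection*{Technical Introduction}

The goal is Theorem~\ref{th:kinf}, which contains Theorem~6.1 and Corollary~6.1
of \cite{FS12}. It is deduced from Theorem~\ref{th:main}. Write $p$ for the heat
kernel, a subscript $[k]$ for the component of degree $k$, and
$a_+=\max(a,0)$. Theorem~\ref{th:main} says that for each $0<\theta<1$ and
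bounded $t$,
\[
\bigl|\bigl(K^{*P}-p(t)\bigr)_{[k]}(x,y)\bigr|\le
C\,t^{(k-2)_+/2}\Bigl(\sum_i t_i^{3/2}\Bigr)\,t^{-n/2}e^{-\theta d(x,y)^2/2t}.
\]

Two choices keep the proof short. The first is to expand $K^{*P}$ about the
exact semigroup. Consecutive heat kernels merge, so a term containing $m$
errors has at most $2m+1$ factors, however fine the partition. Losing a
constant with every factor is then harmless, and the crude bound of
Proposition~\ref{pr:chain} takes the place of a near-contraction estimate.

The second is to weight degree $k$ by $r^{-k/2}$, where the scale $r\ge t$ is
independent of the time. All the factors of a product can then be measured in
one norm, which is submultiplicative up to a constant. The scale is chosen only
at the end. Taking $r=t$ handles high degrees, and taking $r$ of order one
handles low degrees.

\subsection*{Outline}

Sections~\ref{sc:rnc} and~\ref{sc:norm} set up the geometry and the norms.
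Section~\ref{sc:kernel} applies the heat operator to $K$.
Section~\ref{sc:product} proves the convolution inequality and compares $K$
with $p$, and Section~\ref{sc:partitions} extends the comparison to $K^{*P}$.
Section~\ref{sc:limit} converts the result to the form stated in \cite{FS12},
and Section~\ref{sc:gbc} recovers the GBC theorem.

\section{Riemann Normal Coordinates and Gaussians}\label{sc:rnc}

This section is standard; see \cite[Chs.~1--2]{BGV04}. Throughout, $M$ is a
closed, connected, oriented Riemannian manifold of even dimension $n$. Fix an
arbitrary $T>0$, and let all times lie in $(0,T]$. Fix also a positive radius
$d_0$ no larger than the injectivity radius. Constants, written $C$ or implied
by $\OO$, may depend on $M$, $T$, $d_0$ and the fixed parameters of a
statement. They never depend on points, times, scales or partitions.

\subsection{Kernels}

Put $\Lambda_x=\Lambda^*T_x^*M$. A \emph{kernel} is a bounded measurable family
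of linear maps $L(x,y)\colon\Lambda_y\to\Lambda_x$ preserving form degree. It
acts on forms by $(L*f)(x)=\int L(x,y)f(y)\,dy$, and $*$ also denotes the
composition of kernels.

The Laplace-de Rham operator $\Delta$ is elliptic, self-adjoint and
nonnegative. By its eigenfunction expansion, $e^{-t\Delta/2}$ is a strongly
continuous contraction semigroup on $L^2$. Its kernel $p(x,y;t)$ is smooth for
$t>0$ and satisfies $(\partial_t+\frac12\Delta_x)p=0$. Nothing more about $p$
will be assumed.

\subsection{Riemann Normal Coordinates}

In an orthonormal frame write $R_{ijkl}=(R(e_i,e_j)e_k,e_l)$,
$\Ricci_{ij}=R_{kijk}$ and $\scal=\Ricci_{ii}$, summing repeated indices. For
$d(x,y)<d_0$ let $\xx=\exp_y^{-1}x$. Trivialize the forms over this ball by the
\emph{synchronous frame}, which is obtained by parallel transport along the
geodesics leaving $y$. Let $\xi=x^i\partial_i$ be the radial vector field and
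$J=\sqrt{\det g}$. Then $\nabla_\xi=\xi$, and
\begin{equation}\label{eq:rnc}
\log J=-\tfrac16\Ricci_y(\xx,\xx)+\OO(|\xx|^3),\qquad
\nabla^*\nabla=-\sum_i\partial_i^2\quad\text{at }\xx=0 .
\end{equation}
The second formula holds because the coordinate axes are geodesics along which
the frame is parallel. By compactness, Taylor expansions in these coordinates
are uniform in $y$ on $|\xx|\le d_0/2$.

Let $H(x,y;t)=(2\pi t)^{-n/2}e^{-d(x,y)^2/2t}$ for $d(x,y)<d_0$, and $H=0$
otherwise. Gauss's lemma gives $\operatorname{grad}H=-H\xi/t$, and
$\operatorname{div}\xi=n+\xi\log J$. Since $\Delta-\nabla^*\nabla$ has order
zero, the product rule gives, for any amplitude $\Phi(\xx;t)$,
\begin{equation}\label{eq:conjugate}
\bigl(\partial_t+\tfrac12\Delta\bigr)(H\Phi)=\frac Ht
\Bigl[t\partial_t+\xi+\tfrac12(\xi\log J)+\tfrac t2\Delta\Bigr]\Phi .
\end{equation}

\subsection{Gaussians}

For $\theta>0$ and all $x,y\in M$ put
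\[
G_\theta(x,y;t)=t^{-n/2}e^{-\theta d(x,y)^2/2t}.
\]
If $0<\theta<\theta'$ and $q\ge0$, then
\begin{equation}\label{eq:gauss}
\int G_\theta(x,y;t)\,dy\le C,\qquad
\bigl(1+d(x,y)/\sqrt t\,\bigr)^{q}\,G_{\theta'}\le C\,G_\theta .
\end{equation}
For the first inequality, substitute $y=\exp_xv$ with $|v|=d(x,y)$ and note
that the Jacobian is bounded. The second holds because a Gaussian dominates any
polynomial. It implies in particular that
\begin{equation}\label{eq:far}
G_{\theta'}\le C\,t^{q}\,G_\theta\qquad\text{wherever }d(x,y)\ge d_0/4 .
\end{equation}

\section{Grassmann Variables and the Norms}\label{sc:norm}

All estimates before Section~\ref{sc:limit} use the norm of
Definition~\ref{df:norm}. The norm of \cite{FS12} is recalled only so that the
theorem can be stated in its original form.

\subsection{Degree}

In an orthonormal frame let $\psi^i$ be exterior multiplication and
$\iota_i=\partial/\partial\psi^i$ contraction, so that
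$\iota_i\psi^j+\psi^j\iota_i=\delta_{ij}$. The monomials
\[
\psi^{i_1}\cdots\psi^{i_k}\iota_{j_1}\cdots\iota_{j_k},
\qquad i_1<\dots<i_k,\quad j_1<\dots<j_k,\quad 0\le k\le n,
\]
form a basis for the endomorphisms of $\Lambda_x$ that preserve form degree.
Call $k$ the \emph{degree} of the monomial, and write $F_{[k]}$ for the
component of $F$ in degree $k$. Let $|F|$ be the norm for which the monomials
are orthonormal. Neither $F_{[k]}$ nor $|F|$ depends on the frame.

By the anticommutation relations, a product of $k$ $\psi$'s and $k$ $\iota$'s
in any order has degree at most $k$. Modulo lower degree its factors all
anticommute. In particular, the degree of a product is at most the sum of the
degrees.

\subsection{The Norm at Scale $r$}

\begin{definition}\label{df:norm}
For $0<r\le T$ let $\rn F=\sum_k r^{-k/2}\,|F_{[k]}|$.
\end{definition}
Because $r$ is bounded above, the preceding remarks give
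\begin{equation}\label{eq:submult}
\rn{FF'}\le C\rn F\rn{F'},\qquad
\rn F\le Cr^{-k/2}|F|\quad\text{if $F$ has degree at most $k$.}
\end{equation}
At $r=T$ the norm is equivalent to the operator norm. Conjugation by parallel
transport preserves $\rn{\,\cdot\,}$, since it is a change of orthonormal
frame. Multiplication by a holonomy does not, and the next lemma measures the
cost.

\begin{lemma}\label{lm:holonomy}
The holonomy $h$ on $\Lambda_x$ of a piecewise smooth loop of length $\ell$
satisfies $\rn h\le C(1+\ell/\sqrt r)^n$.
\end{lemma}

\begin{proof}
Let the orthogonal map $1+b$ be the holonomy on $T_x^*M$. Then
$|b|\le C\ell$. This is trivial if $\ell\ge d_0$. Otherwise the loop stays
within $d_0/2$ of $x$, where the connection matrices of the synchronous frame
at $x$ are bounded, and the claim follows by integrating the equation of
parallel transport. On forms, $h$ sends $f(\psi)$ to $f(\psi+b\psi)$, so
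Taylor's formula gives
\[
h=\sum_{k=0}^n\frac1{k!}\,(b\psi)^{j_1}\cdots(b\psi)^{j_k}\,
\iota_{j_k}\cdots\iota_{j_1}.
\]
Hence $|h_{[k]}|\le C\ell^k$.
\end{proof}

\subsection{The Norms on Kernels}

For each pair $(x,y)$ choose a minimizing geodesic from $y$ to $x$, and let
$\pt(x,y)\colon\Lambda_y\to\Lambda_x$ be parallel transport along it. No
constant will depend on these choices. The components and pointwise norms of a
kernel $L$ are by definition those of the endomorphism
$\overline L(x,y)=L(x,y)\pt(x,y)^{-1}$. For $d(x,y)<d_0$ they can be read from
the matrix of $L$ in the synchronous frame at $y$.

\begin{definition}
For a time-dependent kernel $L$ and a positive function $\varphi(t,r)$, write
$L\prec\varphi$ if for every $0<\theta<1$ there is a $C$ such that
\[
\rn{L(x,y;t)}\le C\,\varphi(t,r)\,G_\theta(x,y;t)
\qquad\text{for all $x,y$ and all }0<t\le r\le T .
\]
\end{definition}

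The norm of \cite{FS12} depends on parameters $0<\epsilon<1/2$ and $D>0$. It is
\begin{equation}\label{eq:fs-norm}
\|L\|_t=\sup_{x,y}\ \frac{\sum_k t^{(k-2)_+(-1/2+\epsilon/n)}\,
|L_{[k]}(x,y)|}{H(x,y;t)+Dt}.
\end{equation}
Combining the finitely many degrees in some other way than by a sum changes
this only by bounded factors. A particular $D$ is used in \cite{FS12}; here any
$D$ will do.

\section{The Approximate Kernel}\label{sc:kernel}

This section contains the only computation specific to $K$. The convergence
proof uses nothing from it except Proposition~\ref{pr:heat}.

\subsection{The Kernel as an Operator}

The kernel of \cite[Eq.~(3.1)]{FS12} vanishes for $d(x,y)\ge d_0$. Elsewhere,
in the synchronous frame at $y$, the parallel transports in its definition
become the identity, and it is the Berezin integral
\begin{align}
K=\oint H\exp\Bigl[&\tfrac1{12}\Ricci_y(\xx,\xx)-\tfrac t6\scal_y
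+\ii\langle\rho,\psi_x-\psi_y\rangle\nonumber\\
&+\tfrac t8R_{ijkl}(x)\psi_x^i\psi_x^j\rho_l\rho_k
+\tfrac t8R_{ijkl}(y)\psi_y^i\psi_y^j\rho_l\rho_k\Bigr]d\rho .
\label{eq:K-def}
\end{align}
The Grassmann Fourier transform identifies
$\oint e^{\ii\langle\rho,\psi_x-\psi_y\rangle}f(\psi_x)g(\rho)h(\psi_y)\,d\rho$
with the operator $f(\psi)g(\ii\iota)h(\psi)$. Put
\[
A=R_{ijkl}\,\psi^i\psi^j\iota_k\iota_l,\qquad
B=R_{ijkl}\,\iota_k\iota_l\,\psi^i\psi^j .
\]
Let $A^{(a)}$ be $A^a$ with all the pairs $\psi^i\psi^j$ written to the left of
the $\iota$'s, and let $B^{(b)}$ be $B^b$ with them all written to the right.
Expanding the exponential in Eq.~\eqref{eq:K-def} gives $K=H\Phi$, where
\begin{equation}\label{eq:amplitude}
\Phi(\xx;t)=e^{\Ricci_y(\xx,\xx)/12-t\,\scal_y/6}
\sum_{a,b=0}^{n/2}\frac{(t/8)^{a+b}}{a!\,b!}\,A_x^{(a)}B_y^{(b)} .
\end{equation}

In this notation the Weitzenb\"ock formula \cite[Ch.~12]{CFKS87} reads
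\[
\Delta=\nabla^*\nabla+W,\qquad W=\Ricci_{ik}\psi^i\iota_k-\tfrac12A .
\]

\begin{lemma}\label{lm:amplitude}
The coefficient $\Phi_m(\xx)$ of $t^m$ in the Taylor series of $\Phi$ has
degree at most $2m$. With all curvatures evaluated at $y$,
\[
\Phi_0=e^{\Ricci(\xx,\xx)/12},\qquad
\Phi_1(0)=\frac{\scal}{12}-\frac W2,\qquad
\Phi_m(0)\equiv\frac{(-W/2)^m}{m!},
\]
where $\equiv$ denotes equality modulo degrees less than $2m$.
\end{lemma}

\begin{proof}
The bound on the degree and the value of $\Phi_0$ are visible in
Eq.~\eqref{eq:amplitude}. Move the $\iota$'s in $B$ to the right. There are two
double contractions, each giving $\scal$, and four single contractions, each
giving $-\Ricci_{ik}\psi^i\iota_k$. Thus
\[
B=A-4\,\Ricci_{ik}\psi^i\iota_k+2\,\scal,
\qquad\text{that is,}\qquad A+B=2\,\scal-4W .
\]
Substituting in $\Phi_1(0)=-\scal/6+(A+B)/8$ gives the second formula.

In degree $2m$ only the terms with $a+b=m$ contribute to $\Phi_m(0)$, and for
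these $A^{(a)}B^{(b)}\equiv A^m$. So
$\Phi_m(0)\equiv(A/4)^m/m!\equiv(-W/2)^m/m!$.
\end{proof}

\subsection{The Heat Operator}

Choose a smooth function $\chi(x,y)$ equal to $1$ for $d(x,y)\le d_0/4$ and to
$0$ for $d(x,y)\ge d_0/2$. Define the smooth kernels
\[
Q=\chi K,\qquad E=\bigl(\partial_t+\tfrac12\Delta_x\bigr)Q .
\]

\begin{proposition}\label{pr:heat}
These kernels satisfy
\[
Q\prec1,\qquad K-Q\prec t^{3/2}/r,\qquad E\prec t^{1/2}/r .
\]
Moreover, $Q(t)*f\to f$ uniformly as $t\to0$ for every continuous form $f$.
\end{proposition}

\begin{proof}
For $t\le r\le T$ we have $t^nr^{-n/2}\le Ct^{1/2}/r$. By
Eq.~\eqref{eq:submult}, an endomorphism of size $\OO(t^n)$ therefore has norm
$\OO(t^{1/2}/r)$ at scale $r$, and one of size $\OO(t^{n+1})$ has norm
$\OO(t^{3/2}/r)$, which is bounded.

Consider $K-Q$ and the terms of $E$ in which $\chi$ is differentiated. These
are $\OO(t^{-1}G_1)$ and vanish for $d(x,y)<d_0/4$. By Eq.~\eqref{eq:far} they
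are $\OO(t^{n+1}G_\theta)$, so they obey the stated bounds. Next,
$\Phi=\sum_{m\le n}t^m\Phi_m+\OO(t^{n+1})$ and
$\rn{t^m\Phi_m}\le C(t/r)^m\le C$. Hence $Q\prec1$.

By Eq.~\eqref{eq:conjugate}, the rest of $E$ is $\chi HF/t$, where
$F=\sum_{m\le n}t^mF_m+\OO(t^{n+1})$ and
\[
F_m=\bigl(m+\xi+\tfrac12(\xi\log J)\bigr)\Phi_m+\tfrac12\Delta\Phi_{m-1},
\qquad\Phi_{-1}=0 .
\]
The connection matrices act on forms as derivations, so they have degree one,
and $W$ has degree at most two. Thus $\Delta$ raises degree by at most two, and
$F_m$ has degree at most $2m$. Eq.~\eqref{eq:rnc} and Lemma~\ref{lm:amplitude}
give three cancellations, the last for $m\ge2$:
\begin{align*}
F_0&=\bigl(\tfrac16\Ricci(\xx,\xx)-\tfrac16\Ricci(\xx,\xx)
+\OO(|\xx|^3)\bigr)\Phi_0=\OO(|\xx|^3),\\
F_1(0)&=\tfrac1{12}\scal-\tfrac12W+\tfrac12\bigl(-\tfrac16\scal+W\bigr)=0,\\
F_m(0)&\equiv m\,\frac{(-W/2)^m}{m!}+\frac W2\,\frac{(-W/2)^{m-1}}{(m-1)!}=0 .
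\end{align*}
In the last line $\sum_i\partial_i^2\Phi_{m-1}$ is omitted because its degree
is less than $2m$. Since $F_m(\xx)-F_m(0)$ is $\OO(|\xx|)$ and has degree at
most $2m$, Eq.~\eqref{eq:submult} yields
\[
\rn{F_0/t}\le C|\xx|^3/t,\qquad\rn{F_1}\le C|\xx|/r,
\]
and, for $m\ge2$,
\[
\rn{t^{m-1}F_m}\le C\,(t/r)^{m-1}\,\frac{r^{1/2}+|\xx|}{r}
\le C\,\frac{t^{1/2}+|\xx|}{r}.
\]
Adding these and the remainder gives
$\rn{F/t}\le C(t^{1/2}/r)(1+|\xx|/\sqrt t\,)^3$. By Eq.~\eqref{eq:gauss},
$E\prec t^{1/2}/r$.

Finally, substitute $y=\exp_x(\sqrt t\,v)$ in $Q(t)*f(x)$. The result is the
integral of the standard Gaussian in $v$ against a bounded function. As
$\Phi(0;0)=1$, that function tends to $f(x)$, uniformly in $x$ and in bounded
$v$.
\end{proof}

\section{The $*$ Product of Kernels}\label{sc:product}

Proposition~\ref{pr:chain} is the only inequality on products that will be
needed. Its first use is to compare one time slice with the heat kernel.

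\subsection{Chains of Gaussians}

\begin{proposition}\label{pr:chain}
Given $0<\theta<\theta'$, there is a $C$ with the following property. Let
$s_1,\dots,s_m$ be positive with sum $t\le r\le T$, and let $L_1,\dots,L_m$ be
kernels with $\rn{L_i}\le c_i\,G_{\theta'}(s_i)$ pointwise. Then
\[
\rn{L_1*\cdots*L_m}\le C^m\,c_1\cdots c_m\,G_\theta(t)
\]
pointwise.
\end{proposition}

\begin{proof}
Take $c_i=1$. Put $x_0=x$ and $x_m=y$, and let $x_1,\dots,x_{m-1}$ be the
variables of integration. Set $\ell_i=d(x_{i-1},x_i)$ and
$S=\sum_i\ell_i^2/s_i$. The triangle and Cauchy-Schwarz inequalities give
\begin{equation}\label{eq:action}
d(x,y)\le\sum_i\ell_i\le\sqrt{tS}.
\end{equation}
Let $U_0=1$ and $U_i=\pt(x_0,x_1)\cdots\pt(x_{i-1},x_i)$. The integrand of
$\overline{L_1*\cdots*L_m}(x,y)$ is
\[
\bigl(U_0\overline L_1U_0^{-1}\bigr)\cdots
\bigl(U_{m-1}\overline L_mU_{m-1}^{-1}\bigr)\cdot U_m\,\pt(x,y)^{-1}.
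\]
The factor $U_m\,\pt(x,y)^{-1}$ is the holonomy of a closed polygon. By
Eq.~\eqref{eq:action} that polygon has length at most $2\sqrt{rS}$. So
Eq.~\eqref{eq:submult} and Lemma~\ref{lm:holonomy} bound the norm of the
integrand by
\[
C^m\bigl(1+\sqrt S\bigr)^n\,e^{-\theta'S/2}\prod_is_i^{-n/2}.
\]

Write $\theta'=\theta+2\eta$. One factor $e^{-\eta S/2}$ absorbs
$(1+\sqrt S)^n$, and $e^{-\theta S/2}\le e^{-\theta d(x,y)^2/2t}$ by
Eq.~\eqref{eq:action}. This leaves the bound
\[
C^m\,e^{-\theta d(x,y)^2/2t}\prod_iG_\eta(x_{i-1},x_i;s_i).
\]
Some $s_j$ is at least $t/m$, and the $j$th Gaussian is then at most
$m^{n/2}t^{-n/2}\le C^mt^{-n/2}$. Removing it cuts the chain in two. Integrate
over $x_{j-1},\dots,x_1$ and over $x_j,\dots,x_{m-1}$, in those orders. By
Eq.~\eqref{eq:gauss} each integration contributes at most a constant.
\end{proof}

\subsection{A Single Time Slice}

\begin{proposition}\label{pr:slice}
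The heat kernel satisfies
\[
p\prec1,\qquad Q-p\prec t^{3/2}/r,\qquad K-p\prec t^{3/2}/r .
\]
\end{proposition}

\begin{proof}
Proposition~\ref{pr:heat} with $r=T$, Eq.~\eqref{eq:gauss} and Schur's test
show that $Q(t)$ and $E(t)$ are uniformly bounded on $L^2$. For a smooth form
$f$, differentiate $p(t-s)*Q(s)*f$ in $s$ and integrate over $(0,t)$. Since
$Q(s)*f\to f$ as $s\to0$, this gives Duhamel's formula
\[
p(t)=Q(t)-\int_0^tp(t-s)*E(s)\,ds
\]
for operators on $L^2$. Substitute the formula into itself repeatedly. The
remainder containing $m$ factors $E$ is an integral over a simplex of volume
$t^m/m!$, so its operator norm is at most $(Ct)^m/m!$. Therefore
\begin{equation}\label{eq:volterra}
p(t)-Q(t)=\sum_{m\ge1}(-1)^m\int Q(s_0)*E(s_1)*\cdots*E(s_m)\,ds_1\cdots ds_m,
\end{equation}
where the integral is over positive $s_0,\dots,s_m$ with sum $t$.

Given $\theta<1$, use Proposition~\ref{pr:heat} with an exponent
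$\theta'\in(\theta,1)$ and apply Proposition~\ref{pr:chain}. The $m$th
integrand has norm at most $C^{m+1}(t^{1/2}/r)^mG_\theta(t)$ at scale $r$. Each
term of the series is thus a continuous kernel, by dominated convergence, and
for fixed $t$ the series converges uniformly. Hence Eq.~\eqref{eq:volterra}
holds at every $(x,y)$, and
\[
\rn{p(t)-Q(t)}\le C\bigl(e^{Ct^{3/2}/r}-1\bigr)G_\theta(t)
\le C'\,\frac{t^{3/2}}r\,G_\theta(t),
\]
because $t^{3/2}/r\le T^{1/2}$. The other two statements now follow from
$Q\prec1$ and $K-Q\prec t^{3/2}/r$.
\end{proof}

\section{Partitions}\label{sc:partitions}

A \emph{partition} of $t$ is a sequence $P=(t_1,\dots,t_N)$ of positive numbers
with sum $t$. Its mesh is $|P|=\max_it_i$, and
$K^{*P}=K(t_1)*\cdots*K(t_N)$. The estimate below needs only the two
propositions of Section~\ref{sc:product}.

\begin{theorem}\label{th:main}
For each $0<\theta<1$ there is a $C$ such that, for every $t\le T$, every
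partition $P$ of $t$ and every $0\le k\le n$,
\begin{equation}\label{eq:main}
\bigl|\bigl(K^{*P}-p(t)\bigr)_{[k]}\bigr|\le
C\,t^{(k-2)_+/2}\Bigl(\sum_it_i^{3/2}\Bigr)G_\theta(t)
\end{equation}
at every point of $M\times M$.
\end{theorem}

\begin{proof}
Let $\sigma=\sum_it_i^{3/2}$ and $t\le r\le T$. Write $K=p+Z$ in each factor of
$K^{*P}$ and expand. The terms are indexed by the set $I\subset\{1,\dots,N\}$ of
places where $Z$ is chosen, and the empty set contributes $p(t)$.

In any other term, merge consecutive heat kernels by the semigroup law. What
remains is a product of the $Z(t_i)$ for $i\in I$ and at most $|I|+1$ heat
kernels, with times adding up to $t$. By Propositions~\ref{pr:slice}
and~\ref{pr:chain}, its norm at scale $r$ is at most
$C^{2|I|+1}G_\theta(t)\prod_{i\in I}(t_i^{3/2}/r)$. Summing over nonempty $I$,
\begin{align*}
\rn{K^{*P}-p(t)}
&\le C\Bigl[\prod_i\bigl(1+C^2t_i^{3/2}/r\bigr)-1\Bigr]G_\theta(t)\\
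&\le C\bigl(e^{C^2\sigma/r}-1\bigr)G_\theta(t)
\le C'\,\frac\sigma r\,G_\theta(t),
\end{align*}
since $\sigma/r\le t^{3/2}/r\le T^{1/2}$. The component of degree $k$ is
therefore at most $C'r^{(k-2)/2}\sigma\,G_\theta(t)$. Take $r=T$ if $k\le2$, and
$r=t$ if $k>2$.
\end{proof}

\section{The Large Partition Limit}\label{sc:limit}

It remains to restate Eq.~\eqref{eq:main} in the norm of
Eq.~\eqref{eq:fs-norm}. The gap between $\epsilon$ and $1/2$ pays for replacing
$G_\theta$ by $H+Dt$.

\begin{theorem}[Fine and Sawin]\label{th:kinf}
For every $t>0$ the limit
\[
K^\infty(t)=\lim_{|P|\to0}K^{*P}
\]
exists, uniformly on $M\times M$, and equals the heat kernel $p(t)$. It is
smooth in $x$, $y$ and $t$, and satisfies
\[
\frac{\partial}{\partial t}K^\infty=-\frac12\Delta K^\infty,\qquad
\lim_{t\to0}K^\infty(t)*f=f,
\]
the latter uniformly, for every continuous form $f$. Given $0<\epsilon<1/2$,
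$D>0$ and $T>0$, there is a $C$ such that for all $t\le T$ and all partitions
$P$ of $t$,
\begin{equation}\label{eq:kinf-est}
\|K^\infty(t)-K^{*P}\|_t\le C\,t\,|P|^\epsilon .
\end{equation}
In particular, $\|K^\infty(t)-K(t)\|_t\le C\,t^{1+\epsilon}$.
\end{theorem}

\begin{proof}
Since $\sum_it_i^{3/2}\le t|P|^{1/2}$ and $T$ is arbitrary,
Theorem~\ref{th:main} shows that $K^{*P}\to p(t)$ uniformly for each $t>0$.
Smoothness and the heat equation are properties of $p$. By
Proposition~\ref{pr:slice} with $r=T$ and Eq.~\eqref{eq:gauss},
$\sup_x\int|p-Q|\,dy=\OO(t^{3/2})$. The initial condition therefore follows
from the one for $Q$.

For Eq.~\eqref{eq:kinf-est}, define $\theta\in(0,1)$ by
$(1-\theta)(1+n/2)=1/2-\epsilon$. Then
\[
t^{1/2-\epsilon}\,G_\theta=G_1^{\,\theta}\,t^{1-\theta}\le G_1+t\le C\,(H+Dt).
\]
The last step holds because $G_1=(2\pi)^{n/2}H$ for $d(x,y)<d_0$, and
$G_1=\OO(t)$ elsewhere. As $|P|\le t$,
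\[
\Bigl(\sum_it_i^{3/2}\Bigr)G_\theta\le t\,|P|^\epsilon\,t^{1/2-\epsilon}G_\theta
\le C\,t\,|P|^\epsilon\,(H+Dt).
\]
The weight on degree $k$ in Eq.~\eqref{eq:fs-norm}, multiplied by the factor
$t^{(k-2)_+/2}$ in Eq.~\eqref{eq:main}, is $t^{(k-2)_+\epsilon/n}$, which is
bounded. Summing over $k$ proves Eq.~\eqref{eq:kinf-est}. The final statement
is the case $P=(t)$.
\end{proof}

\section{The Gauss-Bonnet-Chern Theorem}\label{sc:gbc}

For completeness, here is the application for which the estimate was designed.
Let $\Omega_{kl}=\frac12R_{ijlk}\psi^i\psi^j$ be the matrix of curvature
two-forms, and identify $n$-forms with functions by means of the volume form.

\begin{theorem}\label{th:gbc}
Uniformly in $x$,
\[
\str K^\infty(x,x;t)=(2\pi)^{-n/2}\Pfaff(\Omega)(x)+\OO(t^{1/2}).
\]
The same holds with $K^{*P}$ in place of $K^\infty(t)$, uniformly over the
partitions $P$ of $t$.
\end{theorem}

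\begin{proof}
A basis monomial with different sets of indices on its $\psi$'s and $\iota$'s
has no diagonal entries. If both sets are $I$, then up to sign it is the
projection onto the forms divisible by $\psi^I$. This has as many even as odd
basis vectors in its range unless $|I|=n$. So the supertrace of an endomorphism
is its coefficient of $\psi^1\cdots\psi^n\iota_n\cdots\iota_1$.

Eq.~\eqref{eq:main} with $k=n$ and $x=y$ now shows that the supertraces of
$K^{*P}$ and $K^\infty(t)$ differ by $\OO(|P|^{1/2})$. It thus suffices to treat
$K(t)$. Put $q=n/2$. The $\Phi_m$ with $m<q$ have degree less than $n$, so
\[
\str K(x,x;t)=(2\pi)^{-n/2}\str\Phi_q(0)+\OO(t).
\]
By Lemma~\ref{lm:amplitude}, modulo degrees less than $n$,
\[
\Phi_q(0)\equiv\frac{(A/4)^q}{q!}
=\frac1{q!}\Bigl(\frac12\Omega_{kl}\,\iota_l\iota_k\Bigr)^q
\equiv\Pfaff(\Omega)\,\iota_n\cdots\iota_1 .
\]
Taking the supertrace completes the proof.
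\end{proof}

By the McKean-Singer formula \cite{MS67}, $\int\str p(x,x;t)\,dx$ is the Euler
characteristic of $M$ for every $t$. Integrating Theorem~\ref{th:gbc} and
letting $t\to0$ gives the GBC theorem.

\section{Some conclusions}

The uniformity in the partition comes from the semigroup law for $p$ together
with the bound $\sum_it_i^{3/2}\le t|P|^{1/2}$. The sharp Gaussian exponent and
the near-contraction property of $K$ play no part. Theorem~\ref{th:main} is
also somewhat stronger than the statement it replaces: it has the rate
$|P|^{1/2}$, the full weight $t^{(k-2)_+/2}$, and Gaussian decay over all of
$M\times M$.

The formula for $K$ entered only through the boundedness and smoothness of its
amplitude and through Lemma~\ref{lm:amplitude}. Any other such amplitude
satisfying that lemma gives the same path integral with the same estimates. One
example is $\exp[\Ricci_y(\xx,\xx)/12+t\,\scal_y/12-tW_y/2]$.

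\end{document}
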